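# Solvable nonlinear Riemann problems with an arbitrary polynomial invariant, and breaking of finite energy dKP waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manakov and Santini solved the nonlinear Riemann–Hilbert (NRH) problem of the dispersionless Kadomtsev–Petviashvili (dKP) and heavenly equations when its datum is an imaginary time flow of a function $S(q,p)$ and this flow is entire. We remove the last hypothesis for polynomial invariants. For every real polynomial $S$, whatever the genus of its level curves, we reduce the NRH problem to finitely many equations involving moments of the datum and periods of an algebraic 2-form. For dKP, the resulting exact solutions approximate the solution generated by any small, smooth, compactly supported datum to every order in the amplitude, on the time scale of wave breaking. We also prove that they have finite energy and that, at small amplitude and under an open nondegeneracy condition, they break at exactly one point of the plane.

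## 1 Introduction

Commuting vector fields depending on a spectral parameter $\lambda$ produce integrable PDEs in any number of dimensions [1]. We consider two real equations whose vector fields are Hamiltonian.

1. The dKP equation
$$(u_t+uu_x)_x+u_{yy}=0. \tag{1}$$
2. The second heavenly equation
$$\Theta_{tx}-\Theta_{zy}+\Theta_{xx}\Theta_{yy}-\Theta_{xy}^2=0. \tag{2}$$

Manakov and Santini built an inverse spectral transform for both equations, with an NRH problem as inverse problem [2]. They used it to derive the longtime breaking of dKP waves [3].

In [4] they gave a procedure for constructing solvable NRH problems. The datum is an imaginary time flow preserving a function $S$, so $S$ is a polynomial in $\lambda$ on every solution. Flowing the solution backwards then gives an entire function of $\lambda$, provided the flow is entire. This is a strong restriction. For polynomial $S$, Picard's theorem forces the nonsingular level curves to be planes or cylinders, whereas a generic polynomial of degree $n$ has level curves of genus $(n-1)(n-2)/2$. The invariants treated in [4] are $qp$, $q+ap^n$, $q^2+p^2$, and their images under shears. Unique solvability is assumed there, and breaking at a point is obtained from a longtime expansion without error bounds.

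The later review [5] presents the theory in the same formal terms. Rigorous results exist for the Pavlov equation [6] and for dKP eigenfunctions far from the real axis [7]. Blow-up of dKP solutions periodic in $x$ is proved in [8]. Breaking of localized waves is studied in [9], numerically and by local expansion.

In this paper we obtain the following results.

i) In §2.1 we reduce the NRH problem to a finite system for **every** real polynomial $S$ (Theorem 2). The entire function of [4] is replaced by a non-holomorphic map, and the NRH problem becomes a scalar linear $\bar\partial$ problem.

ii) In §2.2 we show that these solvable data reproduce an arbitrary small datum, which is a free function of two variables, to all orders in its amplitude (Theorem 3).

iii) In §3 we give explicit dKP solutions of finite energy for level curves of any genus, and we prove breaking at a single point (Theorem 4).

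The heavenly equation is treated in §4.

Several ingredients are borrowed. The polynomial invariant comes from [4]; for related string equations see [10]. In hyperkähler geometry, a global twistor function leads to finitely many contour integral constraints. This is the generalized Legendre transform [11, 12, 13], and elliptic integrals already occur in [13]. Our system (14) is the counterpart of those constraints for the NRH problem on the line. The description of data by real surfaces is due to LeBrun and Mason [14], and its generating function appears in [15]. The 2-form argument below is standard [16], as is the contraction method for nonlinear boundary problems [17].

We start from NRH data and do not address the direct spectral problem. The rest of this section proves the dressing statements that we need.

### 1.1 NRH dressing for dKP

The NRH problem asks for vectors $\psi^\pm(\lambda)\in\mathbb C^2$, analytic in the upper and lower half planes, with $\psi^+=\mathcal R(\psi^-)$ on $\mathbb R$. For real solutions $\psi^-(\lambda)=\overline{\psi^+(\bar\lambda)}$, and we write $\psi=\psi^+$.

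The reality constraint of [4] says that $\zeta\mapsto\mathcal R(\bar\zeta)$ is an involution. The jump condition says that $\psi(\mathbb R)$ lies on its fixed surface $P$. The symplectic constraint makes $\operatorname{Im}(d\zeta_1\wedge d\zeta_2)$ vanish on $P$. We take $P$ itself as the datum, and call it *admissible* if
$$P=\{\varphi+ig(\varphi):\varphi=(q,p)\in\mathbb R^2\},\qquad g=(h_p,-h_q),\qquad \kappa:=\sup\|D^2h\|<1, \tag{3}$$
with $h\in C_c^\infty(\mathbb R^2)$ real. On a graph, the symplectic constraint reads $\operatorname{div}g=0$. Hence every compactly supported $g$ satisfying it has a generating function $h$. Let $h$ be supported in $|\varphi|\le R$.

We treat $X=x-2ut$ as an independent variable. The problem is to find $\psi$, analytic in $\operatorname{Im}\lambda>0$ and continuous up to $\mathbb R$, with
$$\psi(\mathbb R)\subset P,\qquad \psi=\psi^0+O(\lambda^{-1}),\qquad \psi^0=(X-y\lambda-t\lambda^2,\ \lambda). \tag{4}$$

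**Theorem 1.** *For an admissible datum, (4) has exactly one solution for every $(X,y,t)\in\mathbb R^3$, and it is smooth in all variables. Let $F$ be the coefficient of $\lambda^{-1}$ in $\psi_2$. Then*
$$u=F(X,y,t),\qquad x=X+2tF(X,y,t) \tag{5}$$
*solves (1) wherever $J:=1+2tF_X\ne0$. For $|t|\le T$ one has $|F|\le C_T(1+X^2+y^2)^{-1}$. In particular, $u(\cdot,\cdot,t)\in L^2(\mathbb R^2)$ as long as $J>0$.*

*Proof.* a) *Existence.* Let $\rho=\operatorname{Im}\psi|_{\mathbb R}$, and let $\mathsf H\rho(\lambda)=\frac1\pi\,\mathrm{PV}\!\int\frac{\rho(s)\,ds}{s-\lambda}$. The operator $\mathsf H$ is an isometry of $L^2$. Problem (4) gives
$$\psi=\psi^0+\frac1\pi\int\frac{\rho(s)\,ds}{s-\lambda},\qquad \rho=g(\psi^0+\mathsf H\rho),\qquad F=-\frac1\pi\int\rho_2\,d\lambda . \tag{6}$$
Conversely, a smooth compactly supported solution $\rho$ of (6) solves (4).

Let $\ell$ be the measure of $\{\lambda\in\mathbb R:|\psi^0|\le R+1\}$. Then $\ell\le C(1+|t|)^{-1/2}$. By Chebyshev's inequality, the set where $|\psi^0+\mathsf Hv|\le R$ has measure at most $\ell+\|v\|_2^2$. So $v\mapsto g(\psi^0+\mathsf Hv)$ maps $L^2$ to itself, and it is a contraction with constant $\kappa$. Its fixed point satisfies $\|\rho\|_2\le C\ell^{1/2}$. Both $\rho$ and $M:=Dg(\psi^0+\mathsf H\rho)$ therefore vanish outside a set of measure $C\ell$.

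b) *Smoothness.* Here $\psi^0$ may be any real polynomial curve of degree at most two with $|\lambda|\le C(1+|\psi^0|)$. Both $\psi^0$ and $h$ may depend smoothly on parameters, with this bound and $R$ locally uniform.

The iterates $\rho_n$ starting from $0$ are bounded in $L^2$. The set where $Dg(\psi^0+\mathsf H\rho_n)\neq0$ has bounded measure, and on it $|\partial_\lambda\psi^0|\le C(1+|\mathsf H\rho_n|)$. Hence $\|\rho_{n+1}'\|_2\le C+\kappa\|\rho_n'\|_2$, and $\rho$ belongs to the Sobolev space $H^1$. So $\mathsf H\rho$ is bounded and $\rho$ has compact support.

Near $\rho$, the map $v\mapsto g(\psi^0+\mathsf Hv)$ is smooth on $H^1$, because its values are supported in a fixed interval. If $r=v-sM\mathsf Hv$ with $0\le s\le1$, then
$$(1-\kappa)\|v\|_2\le\|r\|_2,\qquad (1-\kappa)\|v'\|_2\le\|r'\|_2+\|M'\|_2\|v\|_2^{1/2}\|v'\|_2^{1/2}.$$
Thus $\|v\|_{H^1}\le C\|r\|_{H^1}$, and $1-M\mathsf H$ is invertible by the continuity method. The implicit function theorem makes $\rho$ smooth in the parameters. Including a translation of $\lambda$ among them gives smoothness in $\lambda$.

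c) *The equation.* Near $\lambda=\infty$ we have convergent expansions
$$\psi_2=\lambda+u\lambda^{-1}+u_2\lambda^{-2}+\dots,\qquad \psi_1=x-y\psi_2-t\psi_2^2+O(\lambda^{-1}).$$
The coefficients of $\Omega=d\psi_1\wedge d\psi_2$, in the variables $(\lambda,X,y,t)$, are real for real $\lambda$ by the symplectic constraint. By reflection they are polynomials in $\lambda$. Taking polynomial parts gives
$$\Omega=dx\wedge d\lambda-dy\wedge d\Big(\frac{\lambda^2}2+u\Big)-dt\wedge d\Big(\frac{\lambda^3}3+u\lambda+u_2\Big). \tag{7}$$
Where $J\neq0$ we can use $x$ as a coordinate. The identity $\Omega\wedge\Omega=0$ then reads $u_{2x}=-u_y$ and $u_{2y}=u_t+uu_x$, which imply (1).

d) *Decay.* Integrate $\frac d{d\lambda}h(\operatorname{Re}\psi)$ over $\mathbb R$. The terms containing $\mathsf H$ cancel, since $\mathsf H\partial_\lambda$ is symmetric, and we get
$$\pi yF=\int(\rho_1+2t\lambda\rho_2)\,d\lambda .$$
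Where $\rho\ne0$ we have $|\lambda|\le R+|\mathsf H\rho_2|$. Hence $|F|+|yF|\le C_T\ell$.

For $|y|\ge4T(R+1)$ and $|\lambda|\le R+1$ we have $|\partial_\lambda\psi_1^0|\ge|y|/2$, so $\ell\le C/|y|$. Therefore $|F|\le C_T(1+y^2)^{-1}$. Finally, $\rho=0$ if $|X|>R+R|y|+R^2T$, because $\psi^0$ then misses the support of $h$. ∎

We shall also need to compare two data.

**Lemma 1.** *If $h,\tilde h$ are supported in $|\varphi|\le R$ and are small enough in $C^3$, then*
$$|\partial_X^j(F_h-F_{\tilde h})|\le C\|h-\tilde h\|_{C^2}\,\ell,\qquad j=0,1. \tag{8}$$

*Proof.* Put $d=\|h-\tilde h\|_{C^2}$. Since $\mathsf H$ is bounded on $L^4$, the map in a) contracts in $L^4$ as well. Hence $\|\rho-\tilde\rho\|_4+\|M-\tilde M\|_4\le Cd\,\ell^{1/4}$.

With $e_1=(1,0)$, the equation $\tilde\rho_X=\tilde M(e_1+\mathsf H\tilde\rho_X)$ gives $\|\tilde\rho_X\|_4\le C\ell^{1/4}$. Then
$$(1-M\mathsf H)(\rho_X-\tilde\rho_X)=(M-\tilde M)(e_1+\mathsf H\tilde\rho_X)$$
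gives $\|\rho_X-\tilde\rho_X\|_2\le Cd\,\ell^{1/2}$. Hölder's inequality on a set of measure $C\ell$ yields (8). ∎

### 1.2 NRH dressing for heavenly

Now $\psi^0=(x-\lambda z,\ y-\lambda t)$, and the surface (3) depends on $\lambda$. We take $h(q,p,\lambda)\in C_c^\infty(\mathbb R^3)$, with $\kappa<1$ bounding the Hessian in $(q,p)$. Steps a) and b) go through, more simply, because $\rho$ is supported in a fixed interval. So there is a unique smooth solution
$$\psi=\psi^0+(a_1,b_1)\lambda^{-1}+(a_2,b_2)\lambda^{-2}+\dots$$
for all $(x,y,z,t)\in\mathbb R^4$.

The form $d\psi_1\wedge d\psi_2$, with $\lambda$ held fixed, is polynomial in $\lambda$. The vanishing of its $\lambda^{-1}$ term says that
$$b_1dx-a_1dy-b_2dz+a_2dt=d\Theta$$
for some $\Theta$. Its value at $\lambda=0$ is $dx\wedge dy-dz\wedge d\Theta_x+d\Theta_y\wedge dt$. The square of this form vanishes, which is equation (2).

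## 2 Solvable vector nonlinear RH problems

Let $S(q,p)$ be a nonconstant real polynomial and let $V=(S_p,-S_q)$. Denote by $D(\theta;\zeta)$ the point reached from $\zeta\in\mathbb C^2$ by following $V$ for the real time $\operatorname{Re}\theta$ and then for the imaginary time $i\operatorname{Im}\theta$. We do not assume that $D$ is defined everywhere. Where it is defined, it is holomorphic, commutes with conjugation, preserves $S$ and $dq\wedge dp$, and satisfies
$$\partial_\theta D=V(D),\qquad \partial_\zeta D\cdot V(\zeta)=V(D).$$

Let $f\in C_c^\infty(\mathbb R^2)$ be real, with $df\wedge dS=0$. Thus $f$ is a function of $S$ on each family of real ovals, and different families may carry different functions. Our datum is
$$P(S,f)=\{D(if(\varphi);\varphi):\varphi\in\mathbb R^2\}, \tag{9}$$
assuming that these points exist. It corresponds to $\mathcal R=D(2if;\cdot)$, so our $f$ is half of the function used in [4].

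The parametrization (9) pulls $d\zeta_1\wedge d\zeta_2$ back to $dq\wedge dp+i\,df\wedge dS=dq\wedge dp$. So the symplectic constraint holds. The parametrization is also an immersion equal to the identity outside a disc, hence a diffeomorphism onto $P(S,f)$ when this surface is admissible.

For fixed $(S,f)$ and small $\varepsilon$, the surface $P(S,\varepsilon f)$ is an admissible graph. Its generating function is $\varepsilon h^{(\varepsilon)}$, where $h^{(\varepsilon)}$ is smooth in $\varepsilon$ and $dh^{(0)}=f\,dS$.

In §2.1 no smallness is assumed. A solution of (4) means one that is smooth up to $\mathbb R$ and equals $D(if(\varphi);\varphi)$ there, for a smooth real curve $\varphi(\lambda)$. For admissible data this is the solution of Theorem 1.

### 2.1 Solvable NRH problems of any genus

i) *The invariant.* Give $q$ weight 2 and $p$ weight 1. Let $m$ be the larger of the weighted degrees of $S_q$ and $S_p$, and let $e$ be a coordinate vector such that $\partial_eS$ has weighted degree $m$. Then
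$$\partial_eS(\psi^0)=c\lambda^m+\dots,$$
where $c=c(t)$ is a nonzero polynomial. We assume $c(t)\ne0$, which excludes finitely many $t$.

All derivatives of $S$ of positive order have weighted degree at most $m$. Therefore
$$\hat S(\nu,\lambda^{-1})=\lambda^{-m}\big[S(\psi^0+\nu)-S(\psi^0)\big]$$
is a polynomial in $\nu\in\mathbb C^2$ and $\lambda^{-1}$, with $\partial_e\hat S(0,0)=c$. The flow of $V$ for time $\theta$ is the Hamiltonian flow of $\hat S$ for time $\lambda^m\theta$. The Hamiltonian field of $\hat S$ at $(0,0)$ is the coefficient $V_m\neq0$ of $\lambda^m$ in $V(\psi^0)$.

If $\psi$ solves (4), then $S(\psi)$ is real on $\mathbb R$, hence a real polynomial. Since $\psi-\psi^0=O(\lambda^{-1})$, it has the form
$$W(\lambda)=S(\psi^0(\lambda))+w(\lambda),\qquad w=w_0+w_1\lambda+\dots+w_{m-1}\lambda^{m-1}. \tag{10}$$
The $m$ real numbers $w_k$ are our unknowns.

ii) *Reference maps.* For any such $w$, the implicit function theorem applied to $\hat S$ gives a unique analytic solution of $S=W$ near $\lambda=\infty$ of the form
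$$\sigma_\infty=\psi^0+s(\lambda)e,\qquad s=\frac{w_{m-1}}{c\lambda}+O(\lambda^{-2}).$$
A *reference map* for $w$ is a continuous map $\sigma:\mathbb C\to\mathbb C^2$, smooth on each closed half plane, such that
$$S(\sigma)=W,\qquad V(\sigma)\neq0,\qquad \sigma(\bar\lambda)=\overline{\sigma(\lambda)},\qquad \sigma=\sigma_\infty\ \text{ for large }|\lambda|.$$
It need not be analytic. However, $W$ is analytic, so $\bar\partial\sigma$ lies in $\ker dS$, which is spanned by $V$. Thus
$$\bar\partial\sigma=\beta\,V(\sigma), \tag{11}$$
where $\beta$ is bounded, has compact support, and satisfies $\beta(\bar\lambda)=\overline{\beta(\lambda)}$.

iii) *Linearization.* We look for $\psi=D(\theta(\lambda);\sigma(\lambda))$. By (11),
$$\bar\partial\psi=(\bar\partial\theta+\beta)\,V(\psi).$$
So $\psi$ is analytic if and only if $\bar\partial\theta=-\beta$. For real $\lambda$, the point $D(\operatorname{Re}\theta;\sigma)$ is real and $f$ takes the value $f(\sigma)$ there. So the boundary condition holds if $\operatorname{Im}\theta=f(\sigma)$.

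This scalar linear problem has a unique solution vanishing at infinity:
$$\theta(\lambda)=\frac1\pi\int_{\mathbb R}\frac{f(\sigma(s))}{s-\lambda}\,ds+\frac1\pi\int_{\mathbb C}\frac{\beta(s)}{s-\lambda}\,dA(s). \tag{12}$$
For large $\lambda$ it equals $-\pi^{-1}\sum_k M_k\lambda^{-k-1}$, with real moments
$$M_k=\int_{\mathbb R}\lambda^kf(\sigma(\lambda))\,d\lambda+\Pi_k,\qquad \Pi_k=\int_{\mathbb C}\lambda^k\beta\,dA. \tag{13}$$

iv) *Normalization.* By i), $\psi-\psi^0$ is obtained from $s(\lambda)e$ by the flow of $\hat S$ for time $\lambda^m\theta$. It is therefore $O(\lambda^{-1})$ if
$$M_0=M_1=\dots=M_{m-1}=0. \tag{14}$$
In that case
$$\psi=\psi^0+\Big(\frac{w_{m-1}}c\,e-\frac{M_m}\pi\,V_m\Big)\lambda^{-1}+O(\lambda^{-2}), \tag{15}$$
and the second component of the bracket is $u$.

**Theorem 2.** *Let $S$ be any nonconstant real polynomial, let $f$ be as above, and let $c(t)\neq0$.*

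*(a) If $w$ solves (14) and $D(\theta;\sigma)$ is defined for $\operatorname{Im}\lambda\ge0$, then $\psi=D(\theta;\sigma)$ solves (4) and satisfies (15).*

*(b) Every solution of (4) that avoids the critical points of $S$ arises in this way.*

*(c) The $M_k$ depend only on $w$ and on the homotopy class of $\sigma$ among reference maps. The $\Pi_k$ are periods on the algebraic surface $S(q,p)=W(\lambda)$:*
$$\Pi_k=\frac i2\int_{\operatorname{graph}\sigma}\lambda^k\,\frac{d\lambda\wedge dq}{S_p}. \tag{16}$$

*(d) Suppose the datum is admissible and the solution at some point $(X,y,t)$ avoids the critical points. Let $w_*$ be its polynomial, and continue its homotopy class to nearby $(w,X,y,t)$. Then at every nearby point, (14) has exactly one root near $w_*$, and this root gives the solution of (4). The same holds if the amplitude of $f$ is also varied.*

*(e) Suppose the datum is admissible and $S$ has finitely many critical points in $\mathbb C^2$. On each line $(y,t)=\mathrm{const}$ on which $J\ne0$, the solution avoids them for all $X$ outside a discrete set.*

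*Proof.* Steps iii) and iv) prove (a).

(b) Let $\psi$ be such a solution and define $w$ by (10). For large real $\lambda$ it is real, so it is meromorphic near $\infty$. There $\psi-\psi^0$ and $s(\lambda)e$ are $O(\lambda^{-1})$ and lie on the same level of $\hat S$. Since $V_m\neq 0$, the flow box theorem gives $\psi=D(\theta_\infty;\sigma_\infty)$. Here $\theta_\infty$ is analytic, real on $\mathbb R$, and $O(\lambda^{-m-1})$.

Take $r$ large, and define a function $\theta_*$ in the upper half plane by
$$\theta_*=i\chi_1(\operatorname{Im}\lambda)\,f(\varphi(\operatorname{Re}\lambda))\quad(|\lambda|\le r),\qquad \theta_*=\chi_2(|\lambda|)\,\theta_\infty\quad(|\lambda|\ge r).$$
The cutoff $\chi_1$ equals 1 at 0 and has small support. The cutoff $\chi_2$ vanishes near $r$ and equals 1 near $\infty$. Both take values in $[0,1]$.

Then $\sigma=D(-\theta_*;\psi)$ is well defined and real on $\mathbb R$. By reflection it extends to a reference map, and $\psi=D(\theta_*;\sigma)$. Hence $\theta_*$ solves the linear problem in iii), so it equals (12). Its decay at infinity is (14).

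(c) On the surface, $S_q\,d\lambda\wedge dq+S_p\,d\lambda\wedge dp=0$. So
$$\frac{d\lambda\wedge dq}{S_p}=-\frac{d\lambda\wedge dp}{S_q}$$
is a holomorphic 2-form wherever $V\neq0$. By (11) its pull-back by $\sigma$ is $\beta\,d\lambda\wedge d\bar\lambda=-2i\beta\,dA$, which proves (16).

Holomorphic forms of top degree are closed, so Stokes' theorem makes $\Pi_k$ invariant under homotopy. For real $\lambda$, a homotopy moves $\sigma(\lambda)$ along a real trajectory of $V$. So $f(\sigma(\lambda))$ is invariant too.

(d) Let $\sigma_*$ be given by (b). For nearby $(w,X,y,t)$, solve $S=W$ on a large disc by a small displacement of $\sigma_*$ along $\overline{\nabla S(\sigma_*)}$. Near the boundary of the disc the result is $D(T;\sigma_\infty)$ with $T$ small, and we cut $T$ off radially. This gives reference maps depending smoothly on $(w,X,y,t)$.

At any root of (14) near $w_*$, the functions $\sigma$ and $\theta$ are close to $\sigma_*$ and $\theta_*$ on compact sets, and $\lambda^m\theta=O(\lambda^{-1})$ uniformly. So (a) applies. By uniqueness in Theorem 1, there is at most one such root.

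Conversely, the solution of (4), and with it the reference map constructed in (b), varies continuously with the parameters. Two close reference maps for the same $w$ differ by $D(T;\cdot)$ with $T$ small, so they are homotopic. By (b) and (c), the root exists.

(e) By (7), $\psi_{1X}\psi_{2\lambda}-\psi_{1\lambda}\psi_{2X}=J$. So $(X,\lambda)\mapsto\psi$ is an immersion, and the preimage of a finite set is discrete. Since $\psi\to\infty$ as $\lambda\to\infty$, locally uniformly in $X$, its projection to the $X$ axis is discrete. ∎

*Remark 1.* The homotopy class is discrete information that must be supplied to (14). For small amplitude it is explicit.

Suppose that $S_p$ has larger weighted degree than $S_q$. Then $e=(0,1)$ and $V_m=(c,0)$, so $u=w_{m-1}/c$. Suppose also that $\psi^0(\mathbb C)$ contains no critical point of $S$. Then $\psi^0$ is both the solution and a reference map when $f=0$ and $w=0$.

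Let $\Gamma$ consist of small, equal, positively oriented circles centred at the zeros of $S_p(\psi^0(\lambda))$. For small $w$, solve $S=W$ by $(\psi^0_1,p_w)$ outside $\Gamma$, and by $(q_w,\lambda)$ inside. Near $\Gamma$, the second point is obtained from the first by flowing for the time
$$T(\lambda)=\int_\lambda^{p_w}\frac{dp}{S_q},$$
an Abelian integral along $S=W(\lambda)$. Join the two pieces by $D(\chi T;\cdot)$, where the radial cutoff $\chi$ falls from 1 to 0 just outside $\Gamma$. Then $\beta=\bar\partial(\chi T)$ in these annuli, and $\beta=0$ elsewhere. For the datum $P(S,\varepsilon f)$, system (14) becomes
$$\frac\varepsilon\pi\int_{\mathbb R}\lambda^kf(\sigma(\lambda))\,d\lambda=\frac1{2\pi i}\oint_\Gamma\lambda^kT(\lambda)\,d\lambda,\qquad k=0,\dots,m-1. \tag{17}$$
By (d), for small $\varepsilon$ its unique small root gives the solution.

*Remark 2.* In (a)–(c), compact support of $f$ serves only to make $f$ vanish along the curves for large real $\lambda$. These parts therefore also cover $f=f(S)$, with $f\in C_c^\infty(\mathbb R)$ and $W$ nonconstant. For $S=q+ap^n$ one finds $T=((W-\psi_1^0)/a)^{1/n}-\lambda$, and (17) reduces to the system of [4, §3.3].

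### 2.2 The richness of the solution space

The invariants treated in [4], and their images under shears, have at most one real critical point. A function of such an invariant has at most one nondegenerate critical point, because its Hessian has rank at most one at any critical point where $dS\neq0$. It therefore cannot approximate in $C^2$ a function with two humps. General polynomials remove this obstruction.

**Theorem 3.** *Let $h\in C_c^\infty(\mathbb R^2)$ be real and let $N\ge2$. For every small $\varepsilon>0$ there are a real polynomial $S$ and a function $f$, both depending on $\varepsilon$, with the following properties. The polynomial $S$ has finitely many critical points, and $c(t)\ne0$ for all $t$. The datum $P(S,\varepsilon f)$ is admissible, and its generating function $h_\varepsilon$ satisfies $\|h_\varepsilon-\varepsilon h\|_{C^3}\le C\varepsilon^N$. Consequently*
$$|\partial_X^j(F_{h_\varepsilon}-F_{\varepsilon h})|\le C\varepsilon^N(1+|t|)^{-1/2}\quad\text{on }\mathbb R^3,\qquad j=0,1. \tag{18}$$
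*Suppose further that the Jacobian $J$ of $\varepsilon h$ stays above a fixed positive constant for $0\le t\le T_\varepsilon$, where $T_\varepsilon=O(\varepsilon^{-2})$. Then both dKP solutions are smooth on this interval, and they differ uniformly by $O(\varepsilon^N)$.*

*Proof.* a) *A formal Hamiltonian.* For $K$ supported in $|\varphi|\le R$, put $V_K=(K_p,-K_q)$. The formal flow
$$\Phi_K=\sum_j\frac{(i\varepsilon)^j}{j!}\,V_K^j(\mathrm{id})$$
preserves $dq\wedge dp$. Its image is thus the graph of a divergence free formal series
$$g_K=\operatorname{Im}\Phi_K\circ(\operatorname{Re}\Phi_K)^{-1}=\varepsilon V_K+O(\varepsilon^2).$$
Each coefficient of this series is the Hamiltonian field of a function supported in the same disc.

Replacing $K$ by $K+\varepsilon^jk$ changes $g_K$ by $\varepsilon^{j+1}V_k+O(\varepsilon^{j+2})$. Removing the errors one order at a time, we obtain
$$K=h+\varepsilon k_1+\dots+\varepsilon^{N-2}k_{N-2},\qquad g_K=\varepsilon V_h+O(\varepsilon^N).$$

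b) *The polynomial.* Put $\alpha=\varepsilon^N$ and $r=|\varphi|$. Choose a smooth compactly supported $b(r)$, with $b=0$ for $r\le R$ and $b'>0$ for $R<r\le R+4$. The functions $S^0=K+\alpha b$ form a bounded family in the Schwartz class.

Truncate the Fourier integral of $S^0$ to frequencies of modulus at most $\varepsilon^{-1/2}$. The result is a real entire function, which differs from $S^0$ by $O(\varepsilon^\infty)$ in every $C^l(\mathbb R^2)$. Its derivatives of each order are bounded, uniformly in $\varepsilon$, in the strip $|\operatorname{Im}\zeta|\le\varepsilon^{1/2}$.

Fix $l$ large in terms of $N$. Replace this function by a Taylor polynomial $S^1$, and set
$$S=S^1+\alpha'(q^n+p^{2n}),\qquad n>\deg S^1,\quad \alpha'>0 .$$
Choose $S^1$, and then $\alpha'$, so that both changes are below $\alpha^2$ in $C^l$ on the complex ball $|\zeta|\le R+6$. The added term makes the critical set of $S$ bounded, hence finite, and gives $c=2n\alpha'$.

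c) *The function $f$.* Let $\chi$ be smooth, equal to 1 below $b(R+2)$ and to 0 above $b(R+3)$. Define
$$f=1\ \ (r\le R+1),\qquad f=\chi(S/\alpha)\ \ (R+1\le r\le R+4),\qquad f=0\ \ (r\ge R+4).$$
On the annulus, $S/\alpha=b+O(\alpha)$ in $C^l$. Hence $f$ is smooth and uniformly bounded in $C^l$, and $df\wedge dS=0$.

d) *Comparison.* In an imaginary time $O(\varepsilon)$, the trajectories starting in the real disc move by $O(\varepsilon)$, so they stay in the strip. Taylor's formula gives, in $C^3$,
$$D(i\varepsilon f(\varphi);\varphi)=\sum_{j<N}\frac{(i\varepsilon f)^j}{j!}\,V^j(\mathrm{id})+O(\varepsilon^N).$$
For $r\le R+1$ we have $f=1$ and $V=V_K+O(\alpha)$. On the annulus, $V=O(\alpha)$ and $V_K=0$. So this map agrees with $\Phi_K$ up to $O(\varepsilon^N)$ everywhere.

By a), its image is the graph of $\varepsilon V_h+O(\varepsilon^N)$. This proves the bound on $h_\varepsilon$, and (18) follows from Lemma 1.

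e) *The solutions.* By (18), the two Jacobians differ by $O(\varepsilon^{N-1})$ for $t\le T_\varepsilon$, so both are positive. Write $F=F_{\varepsilon h}$ and $\tilde F=F_{h_\varepsilon}$. If $X+2tF(X)=\tilde X+2t\tilde F(\tilde X)$, the mean value theorem gives
$$F(X)-\tilde F(\tilde X)=\frac{(F-\tilde F)(\tilde X)}{J(X')}$$
for an intermediate point $X'$. The right-hand side is $O(\varepsilon^N)$. ∎

*Remark 3.* Since $S$ depends on $\varepsilon$, it matters here that Theorem 2 has no smallness hypothesis. We do not claim that the solvable data are dense at a fixed nonzero amplitude.

## 3 Examples for dKP

By Theorem 1, the admissible examples below have finite energy until they break.

### 3.1 Example 1. The invariant $\psi_1^2+\psi_2^2$

Let $S=(q^2+p^2)/2$ and $f=f(S)$. This flow is entire, and [4] uses it for the heavenly equation. For dKP it gives the simplest solutions of finite energy.

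The flow multiplies $\psi_1+i\psi_2$ by $e^{-i\theta}$. Put
$$\theta=\frac1\pi\int\frac{f(W(s))}{s-\lambda}\,ds,\qquad m_k=\frac1\pi\int\lambda^kf(W(\lambda))\,d\lambda. \tag{19}$$
Then $(\psi_1+i\psi_2)e^{i\theta}$ has no jump, so it equals its polynomial part $E_1+iE_2$, where
$$E_1=X-y\lambda-t\lambda^2+m_0+\tfrac12tm_0^2,\qquad E_2=(1+tm_0)\lambda+ym_0+tm_1 .$$
With $W=(E_1^2+E_2^2)/2$, the formulas (19) for $k=0,1$ are two equations for $m_0$ and $m_1$. Every real root gives a solution of (4). For admissible data there is therefore exactly one real root at every $(X,y,t)$.

Expanding $\psi_2=E_2\cos\theta-E_1\sin\theta$ at infinity, we obtain
$$u=Xm_0-ym_1-tm_2+\tfrac12m_0^2+\tfrac16tm_0^3,\qquad x=X+2ut .$$

### 3.2 Example 2. The hyperelliptic invariant $\tfrac12\psi_1^2+U(\psi_2)$

Let $S=q^2/2+U(p)$, where $U$ is a real polynomial of degree $2n\ge4$ with leading coefficient $U_0>0$. The generic level curve has genus $n-1$, so the flow is not entire. If $U$ has $n$ wells and distinct critical values, there are $2n-1$ families of ovals, each carrying its own arbitrary function.

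Here $m=2n-1$ and $c=2nU_0$. Put
$$W=\tfrac12(X-y\lambda-t\lambda^2)^2+U(\lambda)+w(\lambda),\qquad U(p_w)=U(\lambda)+w(\lambda),$$
with $p_w$ close to $\lambda$. Suppose that $X-yp-tp^2\ne0$ at the zeros of $U'$, and let $\Gamma$ surround these zeros. For small $\varepsilon$, Remark 1 gives the exact solution
$$u=\frac{w_{2n-2}}{2nU_0},\qquad x=X+2ut,$$
where $w$ is the small root of
$$\frac\varepsilon\pi\int_{\mathbb R}\lambda^kf(\sigma(\lambda))\,d\lambda=\frac1{2\pi i}\oint_\Gamma\lambda^k\left(\int_\lambda^{p_w}\frac{dp}{\sqrt{2(W(\lambda)-U(p))}}\right)d\lambda,\qquad k=0,\dots,2n-2 .$$
The square root is the branch close to $X-y\lambda-t\lambda^2$. If all families carry the same function, then $f(\sigma)=f(W)$. For a double well, this is a system of three equations containing an incomplete elliptic integral.

### 3.3 Breaking at a single point

Consider generating functions $\varepsilon h^{(\varepsilon)}$, where $h^{(\varepsilon)}$ is smooth in $(\varepsilon,q,p)$ and supported in a fixed disc. This includes all the data $P(S,\varepsilon f)$ with $(S,f)$ fixed. Define
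$$G_0(\xi,\eta)=\frac1\pi\int_{\mathbb R}h^{(0)}_q(\xi-\mu^2,-\eta)\,d\mu .$$
We impose the following condition.

**(N)** The function $\partial_\xi G_0$ attains its global minimum $-\gamma<0$ at a single point $(\xi_0,\eta_0)$, and its Hessian there is nondegenerate.

**Theorem 4.** *Assume (N), and let $\varepsilon>0$ be small. There is a time*
$$t_b=(2\varepsilon\gamma)^{-2}\,(1+O(\varepsilon))$$
*such that the solution (5) is smooth and has finite energy for $0\le t<t_b$, while $\inf u_x\to-\infty$ as $t\to t_b$. At $t=t_b$ the solution is bounded and continuous, and it is smooth except at exactly one point $(x_b,y_b)$. This point satisfies*
$$\frac{y_b}{2t_b}=\eta_0+O(\varepsilon),\qquad x_b+\frac{y_b^2}{4t_b}=\xi_0+\frac{G_0(\xi_0,\eta_0)}\gamma+O(\varepsilon).$$
*Moreover, $u(x,y_b,t_b)-u(x_b,y_b,t_b)\sim-A(x-x_b)^{1/3}$ as $x\to x_b$, for some $A>0$.*

*Proof.* As in [3], for $t>0$ put
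$$\delta=t^{-1/2},\qquad \eta=\frac y{2t},\qquad \xi=X+\frac{y^2}{4t},\qquad \lambda=-\eta+\delta\mu .$$
Then $\psi^0=(\xi-\mu^2,\,-\eta+\delta\mu)$, and $\mathsf H$ keeps its form in the variable $\mu$. Steps a) and b) of Theorem 1 apply to this family of curves, including at $\delta=0$. Since $\rho=0$ at $\varepsilon=0$, equation (6) gives the exact formulas
$$F=\varepsilon\delta\,G(\xi,\eta,\delta,\varepsilon),\qquad J=1+\frac{2\varepsilon}\delta\,G_\xi ,$$
with $G$ smooth and $G(\xi,\eta,0,0)=G_0$.

Lemma 1 with $\tilde h=0$ gives
$$|G_\xi|\le C\operatorname{meas}\{\mu:|\xi-\mu^2|\le R+1\}\le C(1+|\xi|)^{-1/2}.$$
For bounded $\xi$, large $|\eta|$ and $0\le\delta\le1$, the curve $\psi^0$ misses the support of the datum, so $G=0$. Thus $G_\xi\to0$ as $(\xi,\eta)\to\infty$, uniformly for small $\delta$ and $\varepsilon$.

By (N) and the implicit function theorem, there is therefore a $\delta_0>0$ with the following property. For $0\le\delta\le\delta_0$ and small $\varepsilon$, the function $G_\xi$ has a unique global minimum point, and it is nondegenerate. This point and the minimum value $-\gamma(\delta,\varepsilon)$ are smooth in $(\delta,\varepsilon)$.

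For $0\le t\le\delta_0^{-2}$, Lemma 1 gives $J=1+O(\varepsilon)>0$. For later times,
$$\min_{X,y}J=\frac{\delta-2\varepsilon\gamma(\delta,\varepsilon)}{\delta}.$$
For small $\varepsilon$ the numerator is strictly increasing in $\delta$. It has a single zero $\delta_b=2\varepsilon\gamma+O(\varepsilon^2)$, and we set $t_b=\delta_b^{-2}$.

Before $t_b$ we have $J>0$, and $x-X$ is bounded. So $X\mapsto x$ is a diffeomorphism of $\mathbb R$, and Theorem 1 applies. The identity $u_x=(1-J^{-1})/(2t)$ gives the blow-up of the gradient.

At $t_b$ the function $J$ is nonnegative and vanishes at one point only, where $J_{XX}>0$. Hence $X\mapsto x$ is still a homeomorphism, and on the line $y=y_b$
$$x-x_b\sim\tfrac16J_{XX}(X-X_b)^3 .$$
The cube root law follows from $u=(x-X)/(2t)$. The position of the point follows from $x+y^2/(4t)=\xi+2\varepsilon G/\delta$. ∎

We finally check that (N) holds in both examples. For the Gaussian $h^{(0)}=e^{-(q^2+p^2)/2}$,
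$$\pi\,\partial_\xi G_0=e^{-\eta^2/2}\,Y''(\xi),\qquad Y(\xi)=\int_{\mathbb R}e^{-(\xi-\mu^2)^2/2}\,d\mu .$$
Integration by parts gives $Y''+\xi Y'+\frac12Y=0$. So the derivatives $Y_j=Y^{(j)}$ satisfy
$$Y_j''+\xi Y_j'+(j+\tfrac12)Y_j=0,$$
and they vanish at $\pm\infty$. Every critical point of $Y_j$ is then a nondegenerate local maximum of $|Y_j|$. Hence each maximal interval on which $Y_j\neq0$ contains exactly one critical point.

Since $Y>0$, it follows that $Y'$ has one zero, and that $Y''$ has two zeros and is negative exactly between them. In that interval $Y''$ has a single minimum, which is nondegenerate. This proves (N) for the Gaussian.

A perturbation of $h^{(0)}$ that is small in the Schwartz class changes $\partial_\xi G_0$ and its first two derivatives uniformly little, so it preserves (N). Let $\chi$ be a compactly supported cutoff equal to 1 near 0. Then (N) holds for $h^{(0)}=e^{-S}\chi(S/L)$, with $L$ large and
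$$S=\tfrac12(q^2+p^2)+ap^{2n},$$
where $a\ge0$ is small. The case $a=0$ belongs to Example 1, and the case $a>0$ to Example 2. Thus, in every genus, there are exact dKP solutions of finite energy that break at exactly one point.

## 4 Solvable NRH problems for the heavenly equation

Let $S(q,p)$ again be any nonconstant real polynomial. Let $f(q,p,\lambda)\in C_c^\infty(\mathbb R^3)$ be real and constant along $V$ for each $\lambda$. The datum is the family of surfaces $P(S,f(\cdot,\lambda))$, and $\psi^0$ is as in §1.2.

Give both $q$ and $p$ weight 1, so that $m=\deg S-1$. The coefficient $c$ is now a nonzero homogeneous polynomial in $(z,t)$, and we assume $c(z,t)\ne0$. The function $\hat S$ is again a polynomial in $\nu$ and $\lambda^{-1}$, with $\partial_e\hat S(0,0)=c$.

This property of $\hat S$, together with the existence and uniqueness proved in §1.2, is all that the proofs of Theorem 2(a)–(d) require. They therefore hold with $f(\sigma(\lambda))$ replaced by $f(\sigma(\lambda),\lambda)$. The NRH problem reduces to the $\deg S-1$ equations (14), and (15) gives
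$$(-\Theta_y,\ \Theta_x)=\frac{w_{m-1}}c\,e-\frac{M_m}\pi\,V_m .$$
For admissible data, $\Theta$ is a smooth solution of (2) on all of $\mathbb R^4$. The two classes of heavenly solutions in [4] come from quadratic invariants, for which $m=1$. Here the degree is arbitrary, and each family of ovals carries an arbitrary function of two variables.
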